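\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}

\title{Killing tensors on Lorentzian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing tensors of every rank on Lorentzian symmetric spaces,
in terms of those on the Riemannian factor. On a Cahen-Wallach space they form
a polynomial ring in two variables over the symbolic Rees algebra of a toric
variety. It follows that, in contrast to the Riemannian case, the Killing
tensors on a symmetric space need not be finitely generated.
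\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected manifold with a torsion-free affine connection. A
symmetric covariant tensor is {\em Killing\/} if
$$\nabla_{(a}\sigma_{bc\cdots e)}=0$$
or, equivalently, if the polynomial it defines on velocities is constant along
every geodesic. We write $K^d(M)$ for the space of Killing tensors of rank~$d$,
with complex coefficients. Under the symmetric product,
$K(M)\equiv\bigoplus_dK^d(M)$ is a graded algebra. The elements of the
subalgebra generated by $K^1(M)$ are {\em decomposable\/} and the others are
{\em hidden symmetries\/}. The basic problem is to find generators for~$K(M)$.

Whether a symmetric space can have hidden symmetries was asked
in~\cite[Question~3.9]{BMMT}. There are none in constant
curvature~\cite{MMS,T}, but Matveev and Nikolayevsky~\cite{MN1} found some on
the quaternionic projective spaces and the Cayley plane. Eastwood and
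Leistner~\cite{EL} developed a prolongation machine for Killing $2$-tensors on
any affine locally symmetric space and found further examples on~$E_6/F_4$.
Subsequent work is surveyed in~\cite{MNN}. In all ranks, the quaternionic
projective spaces were treated by Dearricott and Nikolayevsky~\cite{DN}, and
the general Riemannian symmetric space by Jentsch~\cite{J}, who shows that on
each irreducible factor $K(M)$ is the normalisation of the decomposable
subalgebra. In particular, on a simply connected Riemannian symmetric space,
finitely many Killing tensors generate them all.

In this article we solve the Lorentzian problem in all ranks. The new spaces in
this signature are those of Cahen and Wallach~\cite{CW}, namely
$M_\lambda=\R^{n+2}$ with
\begin{equation}\label{metric}
g=2\,du\,dv+\sum_{i=1}^n dx_i^2+\Big(\sum_{i=1}^n\lambda_ix_i^2\Big)du^2,
\qquad n\geq1,\quad\lambda_i\in\R\setminus\{0\}.
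\end{equation}
We call the square roots $\omega_i\in\R_{>0}\cup\sqrt{-1}\,\R_{>0}$ of the
$\lambda_i$ the {\em frequencies\/}. Earlier classifications of Killing tensors
on plane waves concern dimension four and low rank: see Keane and
Tupper~\cite{KT}, Kruglikov and Steneker~\cite{KS}, and Gregorovi\v{c} and
Zalabov\'a~\cite{GZ}. In particular, a homothety gives a hidden symmetry $T$ of
rank~$2$~\cite{Ko,KT}. Examples of higher rank on pp-waves are obtained
in~\cite{GHKW} by the Eisenhart lift.

After a reduction in \S\ref{reduction}, we show in \S\ref{algebra}
(Theorem~\ref{main}) that
$$K(M_\lambda)=\cR[Q,T],\qquad\mbox{where}\quad
\cR=\bigoplus_{k\in\Z}\fp^{(k)}P^{-k}.$$
Here, $P$ and $Q$ are the Killing fields $\partial_v$ and $\partial_u$, and
$\fp^{(k)}$ is the $k$th symbolic power of the ideal of a toric variety,
determined by the integer relations among the frequencies. The same theorem
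deals with flat factors, and Corollary~\ref{Lorentzian} covers all Lorentzian
symmetric spaces. In \S\ref{examples} we list the hidden Killing $2$-tensors on
every $M_\lambda$ and find explicit generators when there are at most two
distinct frequencies. With three, the answer can be quite different:
\begin{center}
\begin{tabular}{l|l}
frequencies&generators needed besides the Killing fields\\ \hline
rationally independent&$T$\\
two, in the coprime ratio $r:s\not=1:1$&$T$ and one tensor of rank $r+s-1$\\
three, in the ratio $7:15:26$&no finite set suffices.
\end{tabular}
\end{center}
The last line is proved in \S\ref{failure} and remains true if Schouten
brackets are allowed as well as products. We know of no earlier example of a
symmetric space whose Killing tensors are not finitely generated. Dimension
five is the least possible for a Lorentzian example, and in every dimension at
least seven such examples are dense among the Cahen-Wallach spaces. The
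commutative algebra behind this comes from the space monomial curves of Goto,
Nishida, and Watanabe~\cite{GNW} and of Gonz\'alez and Karu~\cite{GK}; we
include a full proof of what we need. We do not determine $K(M)$ in other
signatures, but an appendix \S\ref{appendix} shows that on any solvable affine
symmetric space the Killing tensors provide the largest possible number of
independent integrals.

\section{Reduction to the Cahen-Wallach case}\label{reduction}

We regard a symmetric tensor as a function on $TM$, polynomial on the fibres,
so that $K(M)$ is the kernel of the geodesic spray~$X$. When there is a metric,
we identify $TM$ with~$T^*M$. The Poisson bracket, which is the Schouten
bracket up to sign, then preserves~$K(M)$. We shall use three standard facts.
\begin{itemize}
\item Each $K^d(M)$ is finite-dimensional, by prolongation~\cite{BCEG}.
\item On a simply connected space of constant curvature, of any signature,
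every Killing tensor is decomposable~\cite{MMS,T}. In particular,
\begin{equation}\label{flat}
\textstyle\ker\big(\sum_j\pi_j\,\partial/\partial\xi_j\big)\subset\C[\xi,\pi]
\quad\mbox{is generated by the $\pi_j$ and $\xi_i\pi_j-\xi_j\pi_i$.}
\end{equation}
\item A simply connected Lorentzian symmetric space is a product~\cite{CW}
\begin{equation}\label{product}
M=M_0\times\R^l\times N,
\end{equation}
where $\R^l$ is Euclidean, $N$ is a Riemannian symmetric space with no flat
factor, and $M_0$ is a timelike line, the universal cover of de~Sitter or
anti-de~Sitter space, or a Cahen-Wallach space.
\end{itemize}
The factor $N$ is removed by the following theorem. For Riemannian symmetric
spaces, the product formula is due to Matveev and Nikolayevsky~\cite{MN2}.

\begin{thm}\label{semisimple}
Let $N=G/H$ be a simply connected affine symmetric space with $G$ semisimple,
and let $M'$ be any connected manifold with a torsion-free connection. Then
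$K(M'\times N)=K(M')\otimes K(N)$.
\end{thm}
\begin{proof}
The spray of the product is $X'+X''$, where the sprays $X'$ of $M'$ and $X''$
of $N$ commute. Write $F\in K^d(M'\times N)$ as $\sum_{j=0}^dF_j$, with $F_j$
of degree $j$ in the velocity of~$N$. Then $X''F_d=0$ and
$X''F_{j-1}=-X'F_j$. Descending induction gives $(X'')^{d+1-j}F_j=0$, so
$(X'')^{d+1}F=0$. Thus, for fixed $w\in TM'$, the function $F(w,\cdot)$ is
polynomial in the parameter $t$ along every geodesic of~$N$.

Write ${\mathfrak g}={\mathfrak h}\oplus{\mathfrak m}$ at any point of~$N$.
Along the geodesic generated by $\xi\in{\mathfrak m}$, our function is
$$t\longmapsto\big(\exp(-t\xi)\cdot F\big)(w,\xi),$$
a matrix coefficient of the finite-dimensional ${\mathfrak g}$-module
$K^d(M'\times N)$. If $\xi$ is semisimple, this is a linear combination of
exponentials. Being also a polynomial, it is constant. Semisimple elements are
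dense in~${\mathfrak m}$~\cite{KR}, so $X''F=0$ and hence $X'F=0$. It remains
to expand $F(w,\cdot)$ in a basis of $\bigoplus_{j\leq d}K^j(N)$: the
coefficients lie in~$K(M')$.
\end{proof}

This applies to the factor $N$ in (\ref{product}), and also to de~Sitter and
anti-de~Sitter space. Since Minkowski space has constant curvature, only
$M_\lambda\times\R^l$ remains.

\section{The algebra of Killing tensors}\label{algebra}

\subsection{The resonant subalgebra}
Let $P,Q,p_i$ be the momenta conjugate to $v,u,x_i$ and let $y_j,q_j$ be
Cartesian coordinates and momenta on~$\R^l$. The metric (\ref{metric})
corresponds to
$$\textstyle E\equiv2PQ+\sum_i(p_i^2-\lambda_ix_i^2P^2)$$
and the spray of $M_\lambda\times\R^l$ annihilates $P,Q,q_j$, whilst
$$\textstyle Xu=P,\quad Xv=Q-P\sum_i\lambda_ix_i^2,\quad Xx_i=p_i,\quad
Xp_i=\lambda_ix_iP^2,\quad Xy_j=q_j.$$
If we set
\begin{equation}\label{abD}
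\textstyle a_i\equiv(p_i-\omega_iPx_i)e^{\omega_iu},\qquad
b_i\equiv(p_i+\omega_iPx_i)e^{-\omega_iu},\qquad
D\equiv2vP+\sum_ix_ip_i,
\end{equation}
then direct substitution gives
$$\textstyle Xa_i=Xb_i=0,\qquad XD=E=2PQ+\sum_ia_ib_i.$$
Thus $a_i$ and $b_i$ are Killing fields and $T\equiv PD-uE$ is a Killing
$2$-tensor. Where $P\not=0$, the functions $P,a,b,Q,q,u,D,y$ have independent
differentials.

Every element of $\C[a,b,P^{\pm1}]$ is conserved, and our first task is to
decide which of them are polynomial in the momenta. When $P=0$, the point
$(a,b)$ lies in
$$L_u\equiv\{a_i=e^{2\omega_iu}b_i\mbox{ for all }i\}\subset\C^{2n}.$$
Let $Y$ be the Zariski closure of $\bigcup_{u\in\R}L_u$. To describe it,
introduce
$$\textstyle\Lambda\equiv\{m\in\Z^n\mid\sum_im_i\omega_i=0\}
\quad\mbox{and}\quad
Z\equiv\{z\in(\C^\times)^n\mid z^m=1\mbox{ for all }m\in\Lambda\}.$$
As $\Z^n/\Lambda$ is torsion-free, $Z$ is a connected torus. Distinct
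exponentials are linearly independent, so the curve
$u\mapsto(e^{2\omega_iu})_i$ is Zariski dense in~$Z$. Therefore $Y$ is the
closure of $\{a_i=z_ib_i\mid z\in Z\}$, an irreducible toric variety.

For $k\geq1$, let $\fp^{(k)}\subset\C[a,b]$ consist of the polynomials whose
partial derivatives of order less than $k$ all vanish on~$Y$. By the
Zariski-Nagata Theorem~\cite[Theorem~3.14]{Eis}, this is the $k$th symbolic
power of the ideal $\fp=\fp^{(1)}$ of~$Y$. Set $\fp^{(k)}\equiv\C[a,b]$ for
$k\leq0$ and
$$\cR\equiv\bigoplus_{k\in\Z}\fp^{(k)}P^{-k}\subset\C[a,b,P^{\pm1}].$$
Let $\cA$ be the integral domain of functions generated by the
$x_i,p_i,e^{\pm\omega_iu}$. Substituting (\ref{abD}) embeds $\C[a,b,P^{\pm1}]$
in~$\cA[P^{\pm1}]$.

\begin{lemma}\label{regular}
$\C[a,b,P^{\pm1}]\cap\cA[P]=\cR$.
\end{lemma}
\begin{proof}
For fixed $u$, the map $(Px,p)\mapsto(a,b)$ is a linear isomorphism of
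$\C^{2n}$ taking $\{Px=0\}$ to~$L_u$. So for $f\in\C[a,b]$ we may write
$$\textstyle f(a,b)=\sum_{r\geq0}P^rf_r(u,x,p),$$
with $f_r$ homogeneous of degree $r$ in~$x$, and the $f_r$ with $r<k$ all vanish
precisely when $f$ vanishes to order $k$ along every~$L_u$. This is the
condition $f\in\fp^{(k)}$. Now consider $F=\sum_kf^{[k]}(a,b)P^{-k}$. Its part
of degree $r$ in $x$ is $\sum_kP^{r-k}f^{[k]}_r$, in which different $k$
contribute different powers of~$P$. Hence $F\in\cA[P]$ if and only if
$f^{[k]}_r=0$ for all $r<k$.
\end{proof}

In particular, $\cR\subset K(M_\lambda)$. If $f\in\fp^{(k)}$ is homogeneous,
then $fP^{-k}$ is a Killing tensor of rank $\deg f-k$.

\subsection{All Killing tensors}

\begin{thm}\label{main}
The algebra $K(M_\lambda\times\R^l)$ is generated by $\cR$, the momenta
$Q,q_1,\dots,q_l$, and the $2\times2$ minors of
\begin{equation}\label{matrix}
\left[\begin{array}{ccccc}u&D&y_1&\cdots&y_l\\
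P&E&q_1&\cdots&q_l\end{array}\right].
\end{equation}
When $l=0$, we have $K(M_\lambda)=\cR[Q,T]$, a polynomial ring in two variables
over~$\cR$.
\end{thm}
\begin{proof}
Let $F$ be a Killing tensor of rank~$d$. There are four steps.

Firstly, {\em the coefficients of $F$ are polynomial in $v,x,y$}. The maps
$(u,v,x,y)\mapsto(u,t^2v,tx,ty)$ are homotheties, so their generator
${\mathcal E}=2v\partial_v+\sum x_i\partial_{x_i}+\sum y_j\partial_{y_j}$ acts
on the finite-dimensional space of Killing tensors of rank~$d$. On the
coefficient $c$ of a monomial in the momenta, it acts as ${\mathcal E}$ plus a
constant. Hence $\Phi({\mathcal E})c=0$ for some non-zero polynomial~$\Phi$.
Choose an integer $\nu>0$ exceeding the real parts of the roots of~$\Phi$.
Subtract from $c$ its Taylor terms in $v,x,y$ of ${\mathcal E}$-weight less
than~$\nu$. These are also annihilated by $\Phi({\mathcal E})$, and so is the
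remainder. Evaluated at $(u,t^2v,tx,ty)$, the remainder therefore solves the
Euler equation $\Phi(t\,d/dt)=0$ and is $O(t^\nu)$ as $t\to0$. So it vanishes.

Secondly, {\em $F$ lies in $\C[a,b,P^{\pm1}][Q,q,u,D,y]$}. Where $u=0$ and
$P\not=0$, we have
$$\textstyle p_i=\frac12(a_i+b_i),\qquad x_i=(b_i-a_i)/(2\omega_iP),\qquad
v=(D-\sum_ix_ip_i)/(2P).$$
By the first step, $F$ agrees there with some polynomial
$\Psi(P^{\pm1},a,b,Q,q,D,y)$. Then
$$\Psi\big(P^{\pm1},a,b,Q,q,D-uE/P,y-uq/P\big)$$
is conserved and agrees with $F$ where $u=0$. Geodesics are complete and those
with $P\not=0$ meet $\{u=0\}$, so this expression equals~$F$.

Thirdly, {\em $F$ lies in $\cR[Q,q,u,D,y]$}. Write $F$ as a polynomial in
$Q,q,u,D,y$ with coefficients $F_\mu\in\C[a,b,P^{\pm1}]$. Let $s\geq0$ be least
such that all $P^sF_\mu\in\cR$, and suppose that $s\geq1$. By
Lemma~\ref{regular}, the functions $\bar F_\mu\equiv(P^sF_\mu)|_{P=0}\in\cA$ are
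not all zero. On the other hand, $(P^sF)|_{P=0}=0$. The variables $Q,q,u,y$ are
algebraically independent over~$\cA$ and $D|_{P=0}=x\cdot p$. Thus we obtain a
relation
$$\textstyle\sum_{j=0}^J\bar F_j\,(x\cdot p)^j=0\quad\mbox{with}\quad
\bar F_J\not=0,$$
where the $\bar F_j$ are among the~$\bar F_\mu$. Setting $P=0$ in
$X(P^sF_\mu)=0$ shows that $X_0\equiv\sum_ip_i\partial_{x_i}$ annihilates
each~$\bar F_\mu$. Applying $X_0^J$ to our relation now gives
$J!\,\bar F_J(\sum_ip_i^2)^J=0$, a contradiction. So $s=0$.

Finally, set $B\equiv\cR[Q,q]$. We have shown that $K(M_\lambda\times\R^l)$ is
the kernel of $X$ on the polynomial ring $B[u,D,y]$, where it acts as the
$B$-linear derivation
$$\textstyle\delta=P\,\partial/\partial u+E\,\partial/\partial D
+\sum_jq_j\,\partial/\partial y_j.$$
The algebra $B$ is graded by rank, with finite-dimensional pieces and $B_0=\C$.
By Lemma~\ref{regular}, setting $P=0$ embeds $\cR[Q]/(P)$ in the domain
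$\cA[Q]$ and sends $E$ to $\sum_ip_i^2\not=0$. Hence $P,E,q_1,\dots,q_l$ is a
homogeneous regular sequence in~$B$. Consequently, $B$ is a free module over
the polynomial ring $C\equiv\C[P,E,q]$: lifts of a homogeneous basis of
$B/(P,E,q)$ generate it, and comparing Hilbert series shows that they form a
basis. Since $B[u,D,y]=B\otimes_CC[u,D,y]$, it follows that
$$\ker\delta=B\otimes_C\big(\ker\delta|_{C[u,D,y]}\big).$$
According to~(\ref{flat}), the second factor is generated over $C$ by the
minors of~(\ref{matrix}). When $l=0$, it is the polynomial ring~$C[T]$.
\end{proof}

\begin{cor}\label{Lorentzian}
Let $M=M_0\times\R^l\times N$ be as in~\eqref{product}. Then
$$K(M)=K(M_0\times\R^l)\otimes K(N).$$
\begin{itemize}
\item If $M_0$ is not a Cahen-Wallach space, then the first factor is generated
by Killing fields.
\item If $M_0=M_\lambda$, then the first factor is given by
Theorem~\ref{main}. It always contains hidden symmetries, and it is finitely
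generated if and only if $\cR$ is.
\end{itemize}
\end{cor}
\begin{proof}
Only the last sentence has not yet been proved. In Theorem~\ref{main}, the
generators of rank~$1$ do not involve~$v$. Since $\partial_vT=2P^2$, the tensor
$T$ is hidden. If $\cR$ is finitely generated, then so is
$K(M_\lambda\times\R^l)$, by Theorem~\ref{main}. Conversely, sending
$Q,q,u,D,y$ to zero in $\cR[Q,q,u,D,y]$ maps $K(M_\lambda\times\R^l)$
onto~$\cR$.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item As a graded algebra, $K(M_\lambda)$ depends only on the lattice
$\Lambda\subset\Z^n$.
\item Let $\cR'$ be the algebra attached to a subcollection of the frequencies.
Setting $x_i=p_i=0$, that is $a_i=b_i=0$, for the remaining indices maps $\cR$
onto $\cR'$, by Lemma~\ref{regular}. Thus
\begin{equation}\label{retract}
\cR\mbox{ finitely generated}\implies\cR'\mbox{ finitely generated}.
\end{equation}
\item The quotient of $M_\lambda$ by the flow of $\partial_v$ is an affine
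symmetric space of dimension $n+1$, with geodesic equations $\ddot u=0$ and
$\ddot x_i=\lambda_ix_i\dot u^2$. Its Killing tensors are the elements of
$\cR[Q,T]$ that involve neither $v$ nor~$Q$, so they comprise exactly~$\cR$.
\end{itemize}

\section{Hidden symmetries}\label{examples}

Write $m\in\Lambda$ as $m_+-m_-$, where $m_\pm$ have non-negative entries and
disjoint supports, and set $|m|\equiv\sum_i|m_i|$. Then
$$f_m\equiv a^{m_+}b^{m_-}-a^{m_-}b^{m_+}\in\fp,$$
so $f_m/P$ is a Killing tensor of rank $|m|-1$. It is the Eisenhart lift of a
Jauch-Hill integral of the anisotropic oscillator~\cite{JH}. When
$\omega_i=\omega_j$, the simplest case is a rotation:
\begin{equation}\label{rotation}
L_{ij}\equiv(a_ib_j-a_jb_i)/P=2\omega_i(p_ix_j-p_jx_i).
\end{equation}

\subsection{Killing two-tensors}

\begin{lemma}\label{top}
If $k\geq1$ and $f\in\fp^{(k)}$ is non-zero and homogeneous, then
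$\deg f\geq2k$. In case of equality, $fP^{-k}$ is a polynomial in the
rotations~$L_{ij}$.
\end{lemma}
\begin{proof}
Fix a small $\tau>0$. Then $\C^{2n}=L_{\theta+\tau}\oplus L_{\theta-\tau}$ for
all $\theta\in\R$. Since $f$ vanishes to order $k$ along both summands, it has
degree at least $k$ in each, whence $\deg f\geq2k$. If $\deg f=2k$, then $f$ has
bidegree $(k,k)$. It is then annihilated by the linear vector field that acts as
$+1$ on the first summand and $-1$ on the second. On the coordinates
$(a_i,b_i)$, this vector field has matrix
$$\frac1{\sinh2\omega_i\tau}
\left[\begin{array}{cc}\cosh2\omega_i\tau&-e^{2\omega_i\theta}\\
e^{-2\omega_i\theta}&-\cosh2\omega_i\tau\end{array}\right].$$
Separating the exponentials in $\theta$ shows, for each frequency $\omega$,
that $f$ is annihilated by $\sum_{\omega_i=\omega}b_i\,\partial/\partial a_i$
and $\sum_{\omega_i=\omega}a_i\,\partial/\partial b_i$. These generate one copy
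of ${\mathfrak{sl}}(2,\C)$ for each~$\omega$. By the first fundamental theorem
of invariant theory~\cite{GW}, $f$ is a polynomial in the determinants
$a_ib_j-a_jb_i$ with $\omega_i=\omega_j$.
\end{proof}

\begin{thm}\label{rank_two}
A basis of $K^2(M_\lambda)$ modulo the decomposable tensors is given by $T$
together with
$$S_{hij}\equiv(a_ha_ib_j-b_hb_ia_j)/P,\quad\mbox{for all $h\leq i$ and $j$
such that }\omega_h+\omega_i=\omega_j.$$
\end{thm}
\begin{proof}
Let $\cR_d$ be the part of $\cR$ of rank~$d$. By Lemma~\ref{top}, $\cR_1$ is
spanned by $P,a_i,b_i,L_{ij}$. By Theorem~\ref{main}, it suffices to show that
the $S_{hij}$ form a basis of $\cR_2/\cR_1^2$. The space $\cR_2$ is spanned by
the $fP^{-k}$ with $f\in\fp^{(k)}$ of degree $k+2$. Lemma~\ref{top} forces
$k\leq2$ and shows that $k=2$ gives decomposable tensors, as evidently does
$k\leq0$. So let $k=1$.

When $P=0$, the monomial $a^\mu b^\nu$ becomes
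$p^{\mu+\nu}e^{(\mu-\nu)\cdot\omega\,u}$. Thus $\fp$ is spanned by differences
of monomials with the same image, and such a difference is a monomial times
some~$f_m$. For a cubic we need $|m|\leq3$. With our choice of square roots, a
non-zero $m\in\Lambda$ has entries of both signs. So $|m|=2$ gives a Killing
field times a rotation, and $|m|=3$ gives~$\pm S_{hij}$.

The $S_{hij}$ involve distinct monomials, so they are independent. They have
exponent $-1$ in $P$ and are annihilated by~$\partial_u$. The part of $\cR_1^2$
with exponent $-1$ is spanned by the $a_hL_{ij}$ and $b_hL_{ij}$, on which
$\partial_u$ has the non-zero eigenvalues~$\pm\omega_h$. Hence the $S_{hij}$
remain independent modulo~$\cR_1^2$.
\end{proof}

\subsection{Repeated frequencies}
The group $\Gamma\equiv\prod_\omega{\mathrm{GL}}(n_\omega,\C)$, where
$n_\omega$ is the multiplicity of the frequency $\omega$, acts simultaneously
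on $a$ and~$b$. It preserves each $L_u$ and hence acts on~$\cR$. Choose one
index for each distinct frequency and let $\cR^\circ\subset\cR$ be the algebra
attached to this subcollection.

\begin{thm}\label{repeated}
The algebra $\cR$ is generated by the rotations and the $\Gamma$-translates of
any generators of~$\cR^\circ$. It is finitely generated if and only if
$\cR^\circ$ is.
\end{thm}
\begin{proof}
For each repeated frequency, let $i$ be the chosen index, choose a second
index~$j$, and write $L_\omega\equiv L_{ij}$. For a suitable maximal unipotent
subgroup $U\subset\Gamma$, the algebra $\C[a,b]^U$ is generated by the $a_i,b_i$
with chosen indices and the determinants $PL_\omega$; this is
${\mathrm{GL}}(n_\omega)\times{\mathrm{GL}}(2)$ duality~\cite{GW}. So an element
of $\cR^U$ is a polynomial in the $L_\omega$ whose coefficients involve only
$P^{\pm1}$ and the chosen~$a_i,b_i$. By~(\ref{rotation}), the $L_\omega$ do not
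involve~$P$, and each is linear in its own pair of further variables~$x_j,p_j$.
Hence no negative powers of $P$ can cancel between different coefficients, and
Lemma~\ref{regular} gives $\cR^U=\cR^\circ[L_\omega]$. Since $\cR$ is spanned by
the $\Gamma$-translates of~$\cR^U$, the first statement follows. The translates
of one element span a finite-dimensional space, so the second follows
from~(\ref{retract}).
\end{proof}

\subsection{At most one resonance}

\begin{thm}\label{one_resonance}
If $\Lambda=0$, then $K(M_\lambda)=\C[P,Q,a,b,T]$. If $\Lambda=\Z m$ with
$m\not=0$, then $K(M_\lambda)=\C[P,Q,a,b,T,f_m/P]$, and $f_m/P$ is not a
polynomial in the other generators.
\end{thm}
\begin{proof}
If $\Lambda=0$, then $Y=\C^{2n}$ and $\cR=\C[P,a,b]$. If $\Lambda=\Z m$, then
$m$ is primitive and the two monomials in $f_m$ are coprime, so $f_m$ is
irreducible. Thus $Y$ is the hypersurface $f_m=0$ and $\fp^{(k)}=(f_m^k)$. Now
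apply Theorem~\ref{main}. The last claim holds because $P,Q,a,b,T$ are
algebraically independent and $P$ does not divide $f_m$ in~$\C[P,a,b]$.
\end{proof}

\begin{cor}\label{dimension_four}
If there are at most two distinct frequencies, then $K(M_\lambda\times\R^l)$ is
finitely generated. The Killing tensors on a simply connected Lorentzian
symmetric space of dimension at most four are finitely generated.
\end{cor}
\begin{proof}
Two non-zero frequencies satisfy at most one independent relation, so
Theorems~\ref{repeated} and~\ref{one_resonance} apply. In dimension at most
four we have $n\leq2$ and the factor $N$ has constant curvature. The second
statement therefore follows from Corollary~\ref{Lorentzian}.
\end{proof}

\section{Failure of finite generation}\label{failure}

Set $z_i\equiv a_i/b_i$. Let $\fq^{(k)}\subset\C[z]$ consist of the polynomials
vanishing to order $k$ along $Z$, with $\fq^{(k)}\equiv\C[z]$ for $k\leq0$, and
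let $\cS\equiv\bigoplus_k\fq^{(k)}P^{-k}$. Where the $b_i$ are all non-zero,
$(z,b)$ are coordinates in which $Z\times(\C^\times)^n$ is a dense subset
of~$Y$. Hence, inverting all the~$b_i$,
\begin{equation}\label{localise}
\cR[b^{-1}]=\cS[b^{\pm1}]\quad\mbox{and}\quad
K(M_\lambda)[b^{-1}]=\cS[b^{\pm1},Q,T].
\end{equation}
Setting $b_i=1$, we see that $\cS$ is finitely generated whenever $\cR$ is.

\subsection{Three frequencies}
For coprime integers $r,s\geq2$ and an integer $t\geq1$, set
\begin{equation}\label{triple}
\alpha\equiv2rs-r-s,\qquad\beta\equiv st+1,\qquad\gamma\equiv r(t+2)-1.
\end{equation}
Notice that $\alpha+r\beta=s\gamma$. Let us call $(\alpha,\beta,\gamma)$
{\em admissible\/} if $\beta$ and $\gamma$ are coprime and
$s^2\gamma\leq\alpha\beta$. For example, $(r,s,t)=(3,2,7)$ gives the admissible
triple $(7,15,26)$.

Suppose that $n=3$ and that the frequencies are proportional to an admissible
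triple. Then $Z=\{(\tau^\alpha,\tau^\beta,\tau^\gamma)\mid\tau\in\C^\times\}$.
We give $z_1,z_2,z_3$ the {\em weights\/} $\alpha,\beta,\gamma$, so that the
ideals $\fq^{(k)}$ are homogeneous. A weighted homogeneous $f$ will be called
{\em monic\/} if $f(z_1,0,0)\not=0$. The upper bound in the following lemma is
the argument of Gonz\'alez and Karu~\cite{GK}, who also found the triple
$(7,15,26)$.

\begin{lemma}\label{monic}
Let $e$ be a positive multiple of $\alpha\beta\gamma$ and set
$W\equiv se/(\alpha\beta)$. Then $\fq^{(W-1)}$ contains a monic polynomial of
weight $e$ but $\fq^{(W)}$ does not.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of lattice points in the triangle with vertices
$$V_1=(e/\alpha,0,0),\qquad V_2=(0,e/\beta,0),\qquad V_3=(0,0,e/\gamma).$$
A polynomial of weight $e$ has the form $f=\sum_{\mu\in\Delta}c_\mu z^\mu$ and is
monic when $c_{V_1}\not=0$. By homogeneity, $f\in\fq^{(k)}$ if and only if $f$
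vanishes to order $k$ at $(1,1,1)$. Applying the operators
$z_i\,\partial/\partial z_i$, this says that
\begin{equation}\label{moments}
\textstyle\sum_{\mu\in\Delta}c_\mu\,\phi(\mu)=0
\quad\mbox{for all polynomials $\phi$ of degree less than $k$}
\end{equation}
on the plane of the triangle.

The vectors $m\equiv(1,r,-s)$ and $m'\equiv(-t-1,r-1,s-1)$ have cross product
$(\alpha,\beta,\gamma)$, which is primitive. So they form a basis
of~$\Lambda$. The function
$$\kappa(\mu)\equiv(s\mu_2+r\mu_3)/\alpha$$
satisfies $\kappa(m)=0$ and $\kappa(m')=1$. It therefore sorts $\Delta$ into
{\em columns\/} $\kappa=j$, for integers~$j$, and on each of these lines the
lattice points are spaced by~$m$. We have $\kappa(V_1)=0$ and $\kappa(V_2)=W$,
whilst $0<\kappa(V_3)<W$ because $r\beta<s\gamma$. Thus the columns $0$ and $W$
consist of $V_1$ and~$V_2$. As $r$ and $s$ are coprime, the only solution of
$s\mu_2+r\mu_3=\alpha$ in non-negative integers is $(r-1,s-1)$. So column $1$
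contains at most the point $V_1+m'$, which is not on the line $\mu_3=0$ through
$V_1$ and~$V_2$.

Let $\psi=0$ be the equation of the line through $V_1+m'$ and~$V_2$. Then
$$\phi\equiv\psi\cdot(\kappa-2)(\kappa-3)\cdots(\kappa-W+1)$$
has degree $W-1$ and vanishes at every point of $\Delta$ except~$V_1$.
By~(\ref{moments}), no element of $\fq^{(W)}$ of weight $e$ is monic.

For the other statement, measure the chords of the triangle parallel to $m$ in
units of~$m$. The longest passes through $V_3$ and has length
$h=e/(s\gamma)$. Admissibility says that $h\geq W$. For an integer $i$ with
$1\leq i\leq W-1$, the values of $\kappa$ at which the chord has length at least
$W-i$ form a closed subinterval of $(0,W)$ of length
$$W\big(1-(W-i)/h\big)\geq i.$$
Hence at least $i$ columns contain at least $W-i$ points each. We may therefore
choose distinct columns $C_1,\dots,C_{W-1}$, none containing~$V_1$, such that
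$C_i$ has at least $W-i$ points. Suppose that $\phi$ has degree at most $W-2$
and vanishes on $\Delta\setminus\{V_1\}$. Then it is divisible by the equation
of~$C_1$. The quotient has degree at most $W-3$ and vanishes on $C_2$, so it is
divisible by the equation of~$C_2$, and so on. After $W-1$ steps, we conclude
that $\phi=0$. Thus, on polynomials of degree at most $W-2$, evaluation at $V_1$
is a linear combination of evaluations at the other points of~$\Delta$. This is
a solution of (\ref{moments}) with $k=W-1$ and $c_{V_1}=1$.
\end{proof}

\begin{thm}\label{not_fg}
Suppose that three of the frequencies of $M_\lambda$ are proportional to an
admissible triple. Then $K(M_\lambda)$ is not finitely generated. Equivalently,
in infinitely many ranks there are Killing tensors that are not polynomials in
those of lower rank.
\end{thm}
\begin{proof}
By Corollary~\ref{Lorentzian}, (\ref{retract}), and~(\ref{localise}), it
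suffices to take $n=3$ and show that $\cS$ is not finitely generated. If
$f\in\fq^{(k)}$ is monic of weight $e>0$, then $\alpha$ divides $e$, and
applying Lemma~\ref{monic} to $f^{\beta\gamma}$ gives $k/e<s/(\alpha\beta)$.
Suppose that $\cS$ has finitely many generators. We may take them to be of the
form $fP^{-k}$ with $f\in\fq^{(k)}$ weighted homogeneous. Setting $z_2=z_3=0$ is
a homomorphism, which kills exactly those generators for which $f$ is not
monic. Hence there is a constant $c<s/(\alpha\beta)$ such that $k\leq ce$ for
{\em every\/} monic $f\in\fq^{(k)}$ of weight~$e$. But Lemma~\ref{monic}
provides monic polynomials with $k/e=s/(\alpha\beta)-1/e$ and $e$ arbitrarily
large, a contradiction. The second formulation follows because each
$K^d(M_\lambda)$ is finite-dimensional.
\end{proof}

\begin{cor}\label{dense}
Suppose that three of the $\lambda_i$ have the same sign, as is automatic if\/
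$\dim M_\lambda\geq7$. Then there are $\lambda'$ arbitrarily close to $\lambda$
for which $K(M_{\lambda'})$ is not finitely generated.
\end{cor}
\begin{proof}
It suffices to show that the ratios of admissible triples are dense among all
positive ratios. Fix positive integers $r_0,s_0,t_0$ and take
$$r=r_0\nu+1,\qquad s=s_0\nu,\qquad t=t_0\nu$$
in~(\ref{triple}). As $\nu\to\infty$, we find that
$$(\alpha:\beta:\gamma)\to(2/t_0:1/r_0:1/s_0)\quad\mbox{and}\quad
s^2\gamma/(\alpha\beta)\to1/2,$$
and the first limit is an arbitrary positive rational ratio. If $s_0$ divides
$\nu$, then $r$ and $s$ are coprime. Moreover,
$$\beta=s_0t_0\nu^2+1\quad\mbox{and}\quad
\gamma=r_0t_0\nu^2+(2r_0+t_0)\nu+1$$
are coprime in ${\mathbb Q}[\nu]$, since the first is irreducible and the second
is not a multiple of it. So some $\Z[\nu]$-linear combination of them is a
non-zero integer~$\rho$. If $\rho$ divides $\nu$, then $\beta\equiv1$ modulo
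$\rho$, and the integers $\beta$ and $\gamma$ are coprime. Hence all large
multiples $\nu$ of $s_0\rho$ give admissible triples.
\end{proof}

\subsection{Schouten brackets}
Brackets can produce Killing tensors that products cannot, but they do not
restore finite generation.

\begin{thm}\label{Poisson}
Suppose that $n=3$ and that the frequencies are proportional to an admissible
triple. Then $K(M_\lambda)$ is not finitely generated as a Poisson algebra.
\end{thm}
\begin{proof}
Normalise the bracket by $\{x_i,p_i\}=1$. From (\ref{abD}), the non-zero
brackets among $P,Q,a,b,T$ are
$$\begin{array}{c}
\{b_i,a_i\}=2\omega_iP,\qquad\{a_i,Q\}=\omega_ia_i,\qquad
\{b_i,Q\}=-\omega_ib_i,\\[4pt]
\{T,a_i\}=Pa_i,\qquad\{T,b_i\}=Pb_i,\qquad\{T,P\}=2P^2,\qquad\{T,Q\}=-E.
\end{array}$$
For $\nu\geq0$, let $\cS_\nu\subset\cS$ be generated by $P$ and the $fP^{-k}$
with $f\in\fq^{(k)}$ weighted homogeneous and $0\leq k\leq\nu$. Each $\fq^{(k)}$
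is a finitely generated ideal, so $\cS_\nu$ is a finitely generated algebra. We
claim that $B_\nu\equiv\cS_\nu[b^{\pm1},Q,T]$ is closed under the bracket. It
suffices to check this on generators. The $z_i$ and $P$ commute with one
another. Next,
$$\{b_i,fP^{-k}\}=2\omega_ib_i^{-1}(\partial f/\partial z_i)P^{-(k-1)}\in B_\nu,$$
because $\partial f/\partial z_i\in\fq^{(k-1)}$. Also $\{fP^{-k},Q\}$ is a
constant multiple of $fP^{-k}$ and $\{T,fP^{-k}\}=-2kP\cdot fP^{-k}$. The other
brackets are listed above, and $E=2PQ+\sum_iz_ib_i^2\in B_\nu$.

By~(\ref{localise}), any finite subset of $K(M_\lambda)$ lies in some~$B_\nu$.
If it generated $K(M_\lambda)$ as a Poisson algebra, then we would have
$B_\nu=\cS[b^{\pm1},Q,T]$ and so $\cS=\cS_\nu$. This contradicts the proof of
Theorem~\ref{not_fg}.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item Theorems~\ref{not_fg} and~\ref{Poisson} apply to the five-dimensional
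metric
$$2\,du\,dv+dx_1^2+dx_2^2+dx_3^2-(49x_1^2+225x_2^2+676x_3^2)\,du^2.$$
By Corollary~\ref{dimension_four}, no Lorentzian symmetric space of smaller
dimension behaves in this way. Its quotient by $\partial_v$ is a
four-dimensional affine symmetric space whose Killing tensors are not finitely
generated.
\item The metric (\ref{metric}) is Ricci-flat when $\sum_i\lambda_i=0$. Thus
Theorem~\ref{not_fg} applies to the six-dimensional vacuum spacetime with
$\lambda=(-49,-225,-676,950)$.
\item We have not decided for which lattices $\Lambda$ the algebra $\cR$ is
finitely generated. By~(\ref{localise}), the symbolic Rees algebra $\cS$ of
every space monomial curve is a quotient of a localisation of the Killing
tensors on some five-dimensional~$M_\lambda$. Finite generation of $\cS$ is a
long-standing problem, related to Nagata's conjecture on plane curves;
see~\cite{Cu,GK,GNW}.
\end{itemize}

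\section{Appendix: solvable symmetric spaces}\label{appendix}

On $M_\lambda$, the tensors $P,Q,a,b,T$ are $2\dim M_\lambda-1$ functionally
independent integrals, the most that a geodesic flow can have. This feature
does not depend on the signature, nor on the presence of a metric.

\begin{thm}
Let $M$ be a simply connected affine symmetric space of positive dimension
whose transvection algebra
${\mathfrak g}={\mathfrak h}\oplus{\mathfrak m}$, with
${\mathfrak h}=[{\mathfrak m},{\mathfrak m}]$, is solvable. Then $M$ admits
$2\dim M-1$ functionally independent Killing tensors.
\end{thm}
\begin{proof}
Write $M=G/H$, with $G$ simply connected and $H$ connected, and let $\theta$ be
the involution. Choose a faithful complex representation of ${\mathfrak g}$ and
use it to regard ${\mathfrak g}$ as an algebra of matrices. Let $\sigma(gH)$ be
the matrix of $g\,\theta(g)^{-1}$. Then $\sigma$ is an immersion. To the tangent
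vector $g_*\xi$, for $\xi\in{\mathfrak m}$, attach the matrix
$A\equiv{\mathrm{Ad}}_g\,\xi$. This depends linearly and injectively on the
tangent vector and, along the corresponding geodesic,
$$A(t)=A,\qquad\sigma(t)=e^{2tA}\sigma(0).$$
Every character $\chi$ of ${\mathfrak g}$ vanishes on ${\mathfrak h}$ and
integrates to a function $u_\chi$ on $M$ with $Xu_\chi=\chi(A)$. Choose a
non-zero real character $\chi_0$. By Lie's Theorem, the eigenvalues of $A$ are
$\chi_1(A),\dots,\chi_s(A)$ for certain distinct characters~$\chi_j$. We work on
the open dense set where these are distinct and $\chi_0(A)\not=0$. There, the
spectral projections $\pi_j$ of $A$ and the nilpotent matrices
$N_j\equiv(A-\chi_j(A))\pi_j$ are polynomial in $A$, save for denominators that
are products of the $(\chi_i-\chi_j)(A)$. Set
$$\tau\equiv u_{\chi_0}/\chi_0(A),\qquad
c_j\equiv u_{\chi_j}-\tau\chi_j(A),\qquad
F_j\equiv e^{-2u_{\chi_j}}e^{-2\tau N_j}\pi_j\sigma.$$
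Since $X\tau=1$, the $c_j$ and $F_j$ are conserved. Their denominators are
products of the Killing $1$-forms $\chi_0(A)$ and $(\chi_i-\chi_j)(A)$, so the
$c_j$ and the entries of the $F_j$ are quotients of Killing tensors. Now
$$\textstyle\sum_je^{2c_j}F_j=e^{-2\tau A}\sigma.$$
Thus $(e^{-2\tau A}\sigma,A)$ is a smooth function of finitely many Killing
tensors. On the hypersurface $u_{\chi_0}=0$ in $TM$, it equals $(\sigma,A)$,
which is an immersion. So the differentials of these Killing tensors have rank
at least $2\dim M-1$ there.
\end{proof}

\raggedright
\end{document}
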